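\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\pD}{{}^{p}\mathcal{D}}

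\begin{document}

\title[Homological properties of the affine category $\cO$]
{Homological properties of the category $\cO$ for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk proved that the projective dimension of an indecomposable tilting
module in the principal block of $\cO$ is a value of Lusztig's
$\ba$-function. We extend this theorem to all affine Lie algebras, where we
also find the projective dimension of every indecomposable injective module.
For an arbitrary symmetrizable Kac--Moody algebra we prove that the
$\ba$-function is a lower bound, and that equality can fail already in rank three.
\end{abstract}

\maketitle

\noindent
{\bf 2020 Mathematics Subject Classification:} 16E10; 17B67; 20C08

\noindent
{\bf Keywords:} Kac--Moody algebra; tilting module; projective dimension;
two-sided cell; noncommutative Springer resolution

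\section{Introduction}\label{s1}

Let $\cO_0$ be the principal block of the category $\cO$ for a symmetrizable
Kac--Moody algebra $\mathfrak g$ with Weyl group $W$. For $w\in W$ let $T(w)$
and $I(w)$ be the corresponding indecomposable tilting and injective modules.
When $\mathfrak g$ is finite-dimensional, their projective dimensions are
\begin{equation}\label{eq:fin}
\pd T(w)=\ba(w),\qquad \pd I(w)=2\ba(w_0w),
\end{equation}
where $\ba$ is Lusztig's function and $w_0$ is the longest element. Mazorchuk
obtained this in \cite{Ma1} for type $A$ and in \cite{Ma2} for all finite types.
The formulae were later extended to singular and parabolic blocks \cite{CM},
the first one was extended to translated simple modules \cite{KMM1}, and both
were used to prove Auslander regularity of $\cO$ \cite{KMM2}. In all these
papers $W$ is finite. This is essential for the method of \cite{Ma2}, which
obtains $T(w)$ by translating the simple Verma module.

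Both sides of the first formula in \eqref{eq:fin} make sense for infinite $W$,
although $T(w)$ then has an infinite Verma flag \cite{So}. Our main result is
that for every \emph{affine} $\mathfrak g$, twisted or not, one has
\begin{displaymath}
\pd T(w)=\ba(w),\qquad
\pd I(w)=\begin{cases}2\ba(w),& w\in\bc;\\ \infty,& w\notin\bc.\end{cases}
\end{displaymath}
Here $\bc$ is the two-sided cell on which $\ba$ is maximal, and projective
dimension is tested against all modules in $\cO_0$, see Subsection~\ref{s2.1}.

It is natural to expect $\pd T(w)=\ba(w)$ for all symmetrizable $\mathfrak g$.
We prove the inequality $\pd T(w)\geq\ba(w)$ in this generality, and we disprove
the equality. It fails, for a simple reflection, in the hyperbolic algebra with
Cartan matrix
\begin{displaymath}
\left(\begin{smallmatrix}2&0&-2\\0&2&-2\\-2&-2&2\end{smallmatrix}\right).
\end{displaymath}
We do not determine the exact value of $\pd T(w)$ in indefinite type.

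The proofs use Ringel duality to turn a projective resolution into a complex
of tilting perverse sheaves. The deep input in affine type is Bezrukavnikov's
coherent description of these sheaves \cite{Be}, which involves the
noncommutative Springer resolution of Bezrukavnikov and Mirkovi\'c \cite{BM}.
The corresponding $t$-structure was related to representations at the critical
level in \cite{BL}. Our main observation is that projective resolutions in
$\cO_0$ remain exact in it. The counterexample comes from a description of
intersections of Verma modules for right-angled $W$. For finite $W$ such
intersections were studied in \cite{KMM3}.

Section~\ref{s2} collects notation and known facts. Section~\ref{s3} compares
$\cO_0$ with the coherent category. Tilting modules are treated in
Section~\ref{s4}, injective modules in Section~\ref{s5}, and the counterexample
in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

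\subsection{Category $\cO$}\label{s2.1}

Our references here are \cite{Fi1,So,BS}. Let $S\subset W$ be the set of simple
reflections, $l$ the length function and $\leq$ the Bruhat order. Write
$\Delta(w)$ and $L(w)$ for the Verma module and the simple module of highest
weight $w\cdot0$. Let $\hat\cO_0$ be the category of weight modules all of whose
weights are $\leq0$ and all of whose simple subquotients are among the $L(w)$.
The block $\cO_0\subset\hat\cO_0$ consists of the modules with
finite-dimensional weight spaces.

The module $L(w)$ has a projective cover $P(w)$ with a finite Verma flag. Let
$\cP$ be the category of finite direct sums of the $P(w)$. Then $\hat\cO_0$ is
equivalent to the category of contravariant linear functors from $\cP$ to vector
spaces. Let $\star$ be the restricted duality, and set $I(w)=P(w)^\star$. The
tilting module $T(w)\in\cO_0$ is the indecomposable module which has a possibly
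infinite ascending Verma flag starting with $\Delta(w)$ and satisfies
$\Ext^1(\Delta(x),T(w))=0$ for all $x$. It is self-dual.

Up to scalar there is one nonzero map $\Delta(x)\to\Delta(y)$ if $x\geq y$, and
none otherwise. These maps are injective, and we regard each $\Delta(x)$ as a
submodule of $\Delta(e)$.

Extensions of modules are computed in $\hat\cO_0$. For $M\in\cO_0$ set
\begin{displaymath}
\pd M=\sup\{i:\Ext^i(M,M')\neq0\text{ for some }M'\in\cO_0\}.
\end{displaymath}
For finite $W$ this is the usual projective dimension. Let $\id M$ be the
injective dimension of $M$ in $\hat\cO_0$. By Baer's criterion it can be tested
on quotients of the $P(w)$, and these lie in $\cO_0$. For $M,M'\in\cO_0$ we have
$\Ext^i(M,M')\cong\Ext^i((M')^\star,M^\star)$. Hence $\pd M=\id M^\star$, and
in particular
\begin{equation}\label{eq:pdid}
\pd T(w)=\id T(w),\qquad \pd I(w)=\id P(w).
\end{equation}

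\subsection{Kazhdan--Lusztig combinatorics}\label{s2.2}

Let $\underline H_w=\sum_x v^{l(w)-l(x)}P_{x,w}(v^{-2})H_x$ be the
Kazhdan--Lusztig basis of the Hecke algebra, and write
$\underline H_x\underline H_y=\sum_z h_{x,y,z}\underline H_z$. The $h_{x,y,z}$
have nonnegative coefficients and are invariant under $v\mapsto v^{-1}$. By
definition, $\ba(z)=\max_{x,y}\deg h_{x,y,z}$. By \cite{Lu2},
\begin{equation}\label{eq:P1}
\ba(z)\leq l(z)-2\deg P_{e,z}.
\end{equation}
We normalize the two-sided order $\leq_{LR}$ so that $e$ is minimal.

If $\mathfrak g$ is affine, then $W=\Lambda\rtimes W_f$, where the finite Weyl
group $W_f$ acts faithfully on the lattice $\Lambda$. Let $N$ be the number of
reflections in $W_f$. The maximal value of $\ba$ is $N$, and
$\bc=\{w:\ba(w)=N\}$ is a two-sided cell, the greatest one for $\leq_{LR}$
(\cite{Lu1,Sh}). It is commonly called the lowest two-sided cell.

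\subsection{Perverse sheaves}\label{s2.3}

Let $\cD$ be the derived category of complexes on the flag ind-variety of
$\mathfrak g$ which are constructible along the Schubert cells and supported on
finitely many of them. We identify the coefficient field
$\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $\cA\subset\cD$ be the category
of perverse sheaves and $\pH^i$ the perverse cohomology. The category $\cA$ is a
highest weight category with simple, standard, costandard and indecomposable
tilting objects $\IC_w$, $j_{w!}$, $j_{w*}$ and $\cT_w$. Let $\cT$ be the
category of tilting sheaves. Choosing sides so that equivariant complexes act
on the left, we have the following standard facts (\cite{BBM,BY,Yun}).

\begin{enumerate}[(F1)]
\item We have $\cD\cong D^b(\cA)\cong K^b(\cT)$. The Grothendieck group is
$\mathbb Z[W]$, where $[j_{x!}]=[j_{x*}]=x$ and
\begin{displaymath}
[\cT_w]=\sum_xP_{x,w}(1)x,\qquad [\IC_w]=\sum_x(-1)^{l(w)-l(x)}P_{x,w}(1)x.
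\end{displaymath}
Moreover, $\sum_i\dim\Hom(\IC_e,\IC_w[i])v^i=v^{l(w)}P_{e,w}(v^{-2})$.

\item The convolution $\IC_x*\IC_y$ is a direct sum of shifts of the $\IC_z$
with graded multiplicities $h_{x,y,z}$. The functor $j_{x*}*{-}$ is a right
$t$-exact autoequivalence with inverse $j_{x^{-1}!}*{-}$, and acts on
$\mathbb Z[W]$ as left multiplication by $x$. All $j_{x!}*j_{y*}$ are perverse.

\item Convolution with free-monodromic tilting sheaves gives $t$-exact
endofunctors $\theta_y$ of $\cD$ which preserve $\cT$. The functor $\theta_y$ is
biadjoint to $\theta_{y^{-1}}$, and satisfies $\theta_y\cT_e=\cT_y$ and
$[\theta_yX]=[X][\cT_y]$. For $s\in S$ there is a functorial distinguished
triangle $X\to\theta_sX\to C_sX\to X[1]$, where $C_s$ is an autoequivalence with
$C_sj_{x*}\cong j_{xs*}$ whenever $xs>x$.

\item There is an equivalence $\Psi:\cP\to\cT$ with $\Psi P(w)=\cT_w$. Indeed,
both categories are obtained from the category of Soergel bimodules by
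specializing the polynomial ring to $\mathbb C$ on one side of the morphism
spaces; see \cite{Fi1,Fi2} for $\cP$ and \cite{BY} for $\cT$.
\end{enumerate}

We extend $\Psi$ to an equivalence $K^b(\cP)\to\cD$. Let $J_w$ be the injective
envelope of $\IC_w$ in the ind-completion of $\cA$. For $X\in\cA$ put
$F_w(X)=\Hom(X,J_w)^*$. The functor $F_w$ is exact, and $\dim F_w(X)=[X:\IC_w]$.

\begin{lemma}\label{lem:ringel}
The complex $\Psi^{-1}j_{x*}$ is a projective resolution of $\Delta(x)$. For
$K\in K^b(\cP)$ there is a natural isomorphism
\begin{displaymath}
\Hom_{D(\hat\cO_0)}(K,T(w)[i])\cong F_w(\pH^{-i}\Psi K)^*.
\end{displaymath}
\end{lemma}

\begin{proof}
By (F4), $\cO_0$ is the Ringel dual of $\cA$. The Ringel duality functor
$X\mapsto\Hom(\Psi({-}),X)$ sends $j_{x*}$ to $\Delta(x)$ and $J_w$ to $T(w)$
(\cite[Section~4]{BS}). The first claim follows because
$\Hom(\cT_y,j_{x*}[i])=0$ for $i\neq0$. Further,
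$\Hom(P,T(w))\cong F_w(\Psi P)^*$ naturally in $P\in\cP$. As $F_w$ is exact,
this gives the second claim.
\end{proof}

\section{Tilting sheaves and the nilpotent cone}\label{s3}

In this section $\mathfrak g$ is affine. By the main result of \cite{Fi1}, the
block depends only on the Coxeter system $(W,S)$, so we may take $\mathfrak g$
untwisted.

\subsection{The coherent realization}\label{s3.1}

Let $G$ be the simply connected simple group whose root system is dual to the
finite root system of $\mathfrak g$, and let $\mathfrak q$ be its Lie algebra.
The nilpotent cone $\cN\subset\mathfrak q$ is a complete intersection of
dimension $2N$. Put $R=\mathbb C[\cN]$, and let $\mathfrak m\subset R$ be the
ideal of the origin. Let $\tilde{\mathfrak q}\to\mathfrak q$ and
$\tilde\cN\to\cN$ be the Grothendieck and Springer maps, and put
$Z=\tilde{\mathfrak q}\times_{\mathfrak q}\tilde\cN$.

\begin{theorem}[\cite{Be,BM}]\label{thm:be}
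There is a $G$-equivariant tilting vector bundle $\mathcal V$ on $Z$, with
endomorphism algebra $\tB$, and an equivalence $\cD\cong D^b(\cB)$, where $\cB$
is a direct factor of the category of finitely generated $G$-equivariant
$\tB$-modules, such that:
\begin{enumerate}[(a)]
\item\label{be-a} The perverse $t$-structure corresponds to the perverse
coherent $t$-structure of middle perversity. That is, $X\in\pD^{\leq0}$
(resp.\ $\pD^{\geq0}$) if and only if, for each orbit in $\cN$, of codimension
$2k$ say, the stalk (resp.\ local cohomology) of $X$ at its generic point lies
in degrees $\leq k$ (resp.\ $\geq k$).
\item\label{be-b} The support of $\IC_w$ in $\cN$ is the closure of an orbit of
codimension $2\ba(w)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorems~1, 54 and 55]{Be}; see also \cite[\S6.2]{BM} for the
formulation of \eqref{be-a}. The orbit in \eqref{be-b} is the one attached to
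the cell of $w$, and its codimension is given by \cite[Theorem~4.8]{Lu3}. A
direct factor appears because our flag variety is one connected component of
the one in \cite{Be}.

From now on we identify $\cD$ with $D^b(\cB)$. We write $H^i$, $\cD^{\leq i}$
and $\cD^{\geq i}$ for the notions attached to the $t$-structure with heart $\cB$.

\begin{corollary}\label{cor:amp}
\begin{enumerate}[(a)]
\item\label{amp-a} We have $\cD^{\leq0}\subset\pD^{\leq0}\subset\cD^{\leq N}$
and $\cA\subset\cD^{\geq0}$.
\item\label{amp-b} If $X\in\cB$, then $F_w(\pH^{-i}X)=0$ unless
$0\leq i\leq\ba(w)$.
\item\label{amp-c} If $Y\in\cB$ is killed by $\mathfrak m$, then $Y[-N]\in\cA$,
and its composition factors are of the form $\IC_z$ with $z\in\bc$.
\end{enumerate}
\end{corollary}

\begin{proof}
Claims \eqref{amp-a} and \eqref{amp-c} are immediate from Theorem~\ref{thm:be},
and \eqref{amp-a} gives the case $i<0$ of \eqref{amp-b}. Let $U$ be the open
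union of all orbits of codimension at most $2\ba(w)$. The local cohomology of a
module lies in nonnegative degrees, so the restriction of $X[-\ba(w)]$ to $U$
lies in nonnegative perverse degrees. Restriction to $U$ is perverse $t$-exact
and does not kill $\IC_w$. This gives the case $i>\ba(w)$.
\end{proof}

We also need duality for $\tB$, which is a finite $R$-algebra. The scheme $Z$ has
dimension $2N$, so it is cut out in $\tilde{\mathfrak q}\times\tilde\cN$ by a
regular sequence, namely the difference of the two maps to $\mathfrak q$. Both
factors have trivial canonical bundle. Thus $Z$ and $\cN$ are Gorenstein of the
same dimension, with trivial dualizing sheaves. These are equivariantly trivial,
as $G$ is semisimple. The bundle $\mathcal{E}nd(\mathcal V)$ is self-dual via the
trace form and has no higher cohomology. Grothendieck duality for $Z\to\cN$
therefore gives $\RHom_R(\tB,R)\cong\tB$ as equivariant bimodules. Consequently
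\begin{displaymath}
X^\vee:=\RHom_R(X,R)\cong\RHom_{\tB}(X,\tB)
\end{displaymath}
is a duality between the bounded derived categories of finitely generated
equivariant left and right $\tB$-modules. If a module $Y$ is killed by
$\mathfrak m$, then $Y^\vee\cong Y^*[-2N]$.

The category $\cB$ has enough projectives. They are summands of modules
$\tB\otimes V$, where $V$ is a finite-dimensional $G$-module. For a projective
$Q$ we have
\begin{equation}\label{eq:ext}
\Ext^i_{\cB}(X,Q)\cong H^i(X^\vee\otimes_{\tB}Q)^G.
\end{equation}

\subsection{Tilting sheaves as modules}\label{s3.2}

\begin{lemma}\label{lem:van}
Let $T\in\cT$, and let $Y\in\cB$ be killed by $\mathfrak m$. Then
$\Hom(T,Y[-j])=0$ and $\Hom(Y,T[2N-j])=0$ for all $j>0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:amp}\eqref{amp-c} and Verdier duality, it is enough to show
that $\Hom(\cT_y,\IC_z[i])=0$ for $z\in\bc$ and $i<N$. This space is
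$\Hom(\IC_e,\theta_{y^{-1}}\IC_z[i])$. The classes $[\IC_u]$, $u\in\bc$, span a
two-sided ideal of $\mathbb Z[W]$. Hence the perverse sheaf
$\theta_{y^{-1}}\IC_z$ has only composition factors $\IC_u$ with $u\in\bc$. For
these, $\Hom(\IC_e,\IC_u[i])=0$ by (F1) and \eqref{eq:P1}.
\end{proof}

\begin{proposition}\label{prop:mod}
\begin{enumerate}[(a)]
\item\label{mod-a} For $T\in\cT$, both $T$ and $T^\vee$ are modules placed in
degree zero. In particular, $\cT\subset\cB$.
\item\label{mod-b} Every projective object of $\cB$ belongs to $\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every orbit closure contains the origin. By Nakayama's lemma, a nonzero finitely
generated equivariant module therefore has a nonzero quotient killed by
$\mathfrak m$.

Let $T\neq0$. We know that $T\in\cD^{\geq0}$. If $j$ is maximal with
$H^j(T)\neq0$, we obtain a nonzero map $T\to Y[-j]$ with $\mathfrak mY=0$. So
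$j=0$ by Lemma~\ref{lem:van}, that is, $T\in\cB$. It follows that $T^\vee$ lies
in nonnegative degrees. If $j$ is now its top degree, there is a nonzero map
$T^\vee\to Y^*[-j]$ with $\mathfrak mY=0$. Its dual is a nonzero map
$Y[j-2N]\to T$, and we may replace $Y$ by its component in $\cB$. Again $j=0$ by
Lemma~\ref{lem:van}. This proves \eqref{mod-a}.

Let $Q\in\cB$ be projective. By \eqref{mod-a} and \eqref{eq:ext},
\begin{displaymath}
\Hom(Q,T[i])=\Hom(T,Q[i])=0\qquad\text{for }T\in\cT,\ i>0.
\end{displaymath}
Represent $Q$ by a minimal complex in $K^b(\cT)$. By minimality, neither the
projection onto its leftmost term nor the inclusion of its rightmost term is
homotopic to zero. So the complex is concentrated in degree zero.
\end{proof}

Let $\hat\cB$ be the ind-completion of $\cB$, that is, the corresponding direct
factor of the category of all equivariant $\tB$-modules. The objects $P(w)$ and
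$\cT_w$ are finitely generated. Hence $\Psi$ extends to a fully faithful functor
from arbitrary direct sums of the $P(w)$ to $\hat\cB$. Projective resolutions in
$\hat\cO_0$ will always consist of such sums.

\begin{corollary}\label{cor:exact}
If $P_\bullet$ is a projective resolution of $M\in\hat\cO_0$, then
$\Psi P_\bullet$ is a resolution of an object $\overline M\in\hat\cB$. Every
object of $\hat\cB$ arises in this way.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:mod}, each projective $Q\in\cB$ has the form $\Psi P$
with $P\in\cP$. The complex $\Hom(Q,\Psi P_\bullet)=\Hom(P,P_\bullet)$ is exact
outside degree zero. Such $Q$ generate $\hat\cB$, which proves the first claim.

Any $X\in\hat\cB$ has a presentation by direct sums of such $Q$. This
presentation is the image under $\Psi$ of a map $P_1\to P_0$. Extend that map to
a projective resolution of its cokernel $M$. Then $\overline M\cong X$.
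\end{proof}

\subsection{Projective objects and the cell $\bc$}\label{s3.3}

The next statement is needed only for injective modules.

\begin{proposition}\label{prop:cell}
The object $\cT_w$ is projective in $\cB$ if and only if $w\in\bc$.
\end{proposition}

\begin{proof}
Let $\Xi$ be the set of all $w$ such that $\cT_w$ is projective. By
Proposition~\ref{prop:mod}, it indexes the indecomposable projectives of $\cB$.
In particular, it is nonempty.

Let $w\in\Xi$ and $s\in S$, and let $E$ be either $\theta_s$ or $j_{s!}*{-}$. The
right adjoint of $E$ preserves $\pD^{\leq0}$, so it maps $\cB$ to $\cD^{\leq N}$.
Thus $\Hom(E\cT_w,X[i])=0$ for all $X\in\cB$ and $i>N$. Hence $E\cT_w$ is
isomorphic to a bounded complex of projectives. It follows that the classes
$[\cT_w]$, $w\in\Xi$, span a two-sided ideal of $\mathbb Z[W]$. By positivity of
the $h_{x,y,z}$, the set $\Xi$ is closed upwards for $\leq_{LR}$. Therefore
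$\bc\subset\Xi$.

Suppose that $w\in\Xi\setminus\bc$, and let $Y$ be a simple quotient of $\cT_w$
in $\cB$. The projectives $\cT_z$, $z\in\bc$, have local endomorphism rings and
are not isomorphic to $\cT_w$. So $\Hom(\cT_z,Y[i])=0$ for all $z\in\bc$ and all
$i$. For $z\in\bc$ and $x\in W$, all summands of $\theta_{z^{-1}}\cT_x$ are
indexed by $\bc$. By adjunction, $\Hom(\cT_x,\theta_zY[i])=0$ for all $x$ and
$i$, whence $\theta_zY=0$.

Choose a composition factor $\IC_u$ of some $\pH^i(Y)$. As $\theta_z$ is perverse
$t$-exact, we get $[\IC_u][\cT_z]=0$ for all $z\in\bc$. Thus a nonzero element of
$\mathbb Z[W]$ annihilates a nonzero two-sided ideal. This is impossible:
inverting the nonzero central elements embeds $\mathbb Z[W]$ into the skew group
algebra $\mathrm{Frac}(\mathbb Z[\Lambda])\rtimes W_f$, which is simple.
\end{proof}

\section{Projective dimension of tilting modules}\label{s4}

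\begin{theorem}\label{thm:T}
Let $\mathfrak g$ be an affine Lie algebra. Then
$\pd T(w)=\id T(w)=\ba(w)$ for every $w\in W$.
\end{theorem}

In view of \eqref{eq:pdid}, this is the combination of the next two lemmas.

\begin{lemma}\label{lem:upper}
If $\mathfrak g$ is affine, then $\id T(w)\leq\ba(w)$.
\end{lemma}

\begin{proof}
The functors $G_i(X)=F_w(\pH^{-i}X)$ form a homological $\delta$-functor on
$\cB$. Extend them to $\hat\cB$ by taking the direct limit over finitely
generated submodules. As $\tB$ is noetherian, every short exact sequence in
$\hat\cB$ is a directed union of short exact sequences in $\cB$. So the extended
functors again form a $\delta$-functor, and they commute with direct sums. By
Corollary~\ref{cor:amp}\eqref{amp-b}, $G_i=0$ unless $0\leq i\leq\ba(w)$. Each
$T\in\cT$ is perverse, so $G_0(T)=F_w(T)$ and $G_i(T)=0$ for $i\neq0$.

Let $P_\bullet$ be a projective resolution of $M\in\hat\cO_0$. By
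Corollary~\ref{cor:exact}, $\Psi P_\bullet$ is a resolution of $\overline M$, and
its terms are acyclic for our $\delta$-functor. By Lemma~\ref{lem:ringel}, the
complex $\Hom(P_\bullet,T(w))$ is the linear dual of $G_0(\Psi P_\bullet)$.
Therefore
\begin{displaymath}
\Ext^i(M,T(w))\cong H_i\big(G_0(\Psi P_\bullet)\big)^*\cong G_i(\overline M)^*,
\end{displaymath}
which vanishes for $i>\ba(w)$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every symmetrizable $\mathfrak g$ we have $\id T(w)\geq\ba(w)$.
\end{lemma}

\begin{proof}
Put $a=\ba(w)$. Let $X$ and $Y$ be perverse sheaves, with $X$ equivariant. By
(F2) and induction on their lengths, $F_w(\pH^{-i}(X*Y))=0$ for $i>a$. Hence
$F_w(\pH^{-a}(X*Y))$ is left exact in each variable. By the definition of $\ba$,
it is nonzero for some $X=\IC_x$ and $Y=\IC_y$. These sheaves embed into $j_{x*}$
and $j_{y*}$, so
\begin{displaymath}
F_w(\pH^{-a}(j_{x*}*j_{y*}))\neq0.
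\end{displaymath}
Put $K=\Psi^{-1}(j_{x*}*j_{y*})$. Lemma~\ref{lem:ringel} gives
$\Hom(K,T(w)[a])\neq0$.

Let $M^i\in\hat\cO_0$ be the $i$-th cohomology module of $K$. For $z\in W$ we have
\begin{displaymath}
\Hom(P(z),M^i)\cong\Hom(\cT_z,j_{x*}*j_{y*}[i])
\cong\Hom(j_{x^{-1}!}*\cT_z,j_{y*}[i]).
\end{displaymath}
Since $\cT_z$ has a costandard flag, $j_{x^{-1}!}*\cT_z$ is perverse by (F2).
Thus $M^i=0$ for $i<0$. So $K$ is a finite iterated extension of the objects
$M^i[-i]$ with $i\geq0$. Consequently $\Ext^{a+i}(M^i,T(w))\neq0$ for some
$i\geq0$.
\end{proof}

\begin{remark}
The first formula in \eqref{eq:fin} can be recovered from these lemmas. View a
finite-dimensional simple Lie algebra inside its untwisted affinization.
Parabolic induction between the principal blocks is exact. Its right adjoint
takes the part of loop degree zero, so it is exact too. For $w\in W_f$, this part
of $T(w)$ has the finite type tilting module indexed by $w$ as a summand. The
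$\ba$-function of $W$ restricts to that of $W_f$ (\cite{Lu2}), so
Lemma~\ref{lem:upper} gives the upper bound. Lemma~\ref{lem:lower} applies directly.
\end{remark}

\section{Projective dimension of injective modules}\label{s5}

\begin{theorem}\label{thm:I}
Let $\mathfrak g$ be an affine Lie algebra and $w\in W$. If $w\in\bc$, then
$\pd I(w)=2\ba(w)=2N$. Otherwise $\pd I(w)=\infty$.
\end{theorem}

We first move the question to $\hat\cB$.

\begin{lemma}\label{lem:transfer}
The projective dimension of $I(w)$ equals the injective dimension of $\cT_w$ in
$\hat\cB$.
\end{lemma}

\begin{proof}
For $i>0$ we have $\Ext^i_{\hat\cB}(\cT_x,\cT_w)=\Hom_{\cD}(\cT_x,\cT_w[i])=0$.
So the resolution $\Psi P_\bullet$ of Corollary~\ref{cor:exact} computes
extensions into $\cT_w$. As $\Psi$ is fully faithful, we get
$\Ext^i(M,P(w))\cong\Ext^i_{\hat\cB}(\overline M,\cT_w)$. Every object of
$\hat\cB$ has the form $\overline M$, so the claim follows from \eqref{eq:pdid}.
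\end{proof}

\begin{lemma}\label{lem:gor}
Every nonzero projective $Q\in\cB$ has injective dimension $2N$ in $\hat\cB$. If
$T\in\cT$ has finite injective dimension in $\hat\cB$, then $T$ is projective.
\end{lemma}

\begin{proof}
Injective dimension can be tested on objects $X\in\cB$. As $R$ is Gorenstein of
dimension $2N$, the complex $X^\vee$ lies in degrees at most $2N$. So
\eqref{eq:ext} vanishes for $i>2N$. For $X=Q/\mathfrak mQ\neq0$ it gives
\begin{displaymath}
\Ext^{2N}_{\cB}(X,Q)\cong(X^*\otimes_{\tB}Q)^G\cong\Hom_{\cB}(Q,X)^*\neq0.
\end{displaymath}

Now let $T$ have finite injective dimension. Choose an exact sequence
$0\to K\to Q\to T\to0$ in $\cB$ with $Q$ projective. Then $K$ has finite
injective dimension as well. By Proposition~\ref{prop:mod}\eqref{mod-a}, $T^\vee$
is a module. Dualizing a projective resolution of it gives an exact sequence
$0\to T\to Q^0\to Q^1\to\cdots$ with all $Q^i$ projective. Let $Y_n$ be the
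image of $Q^{n-1}\to Q^n$. Then $\Ext^1(T,K)\cong\Ext^{n+1}(Y_n,K)$, which is
zero for large $n$. Hence $T$ is a summand of $Q$.
\end{proof}

Lemmas~\ref{lem:transfer} and \ref{lem:gor}, together with
Proposition~\ref{prop:cell}, prove Theorem~\ref{thm:I}.

\section{Tilting modules in indefinite type}\label{s6}

We now show that Theorem~\ref{thm:T} does not extend to all symmetrizable algebras.

\begin{theorem}\label{thm:C}
Suppose that $S$ contains distinct elements $r,s,t$ such that $rs=sr$, while
$rt$ and $st$ have infinite order. Then $\pd T(t)\geq2$, whereas $\ba(t)=1$.
\end{theorem}

Recall that $W$ is \emph{right-angled} if the product of any two distinct simple
reflections has order $2$ or $\infty$. In that case any two reduced words for
the same element differ by commutations. For the standard properties of the
Bruhat order used below, see \cite{BjBr}.

\begin{lemma}\label{lem:max}
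Let $W$ be right-angled, $s\in S$ and $z\geq s$. Then the set
$\{x\leq z: xs<x\}$ has a greatest element $z^\circ$.
\end{lemma}

\begin{proof}
Fix a reduced word for $z$. Among the letters following its last $s$, delete
those which do not commute with $s$, and call the result $\omega$. The products
of subwords of $\omega$ have a greatest element $z^\circ$, the Demazure product
of $\omega$. Clearly $z^\circ\leq z$. Up to commutations $\omega$ ends in $s$, so
$z^\circ s<z^\circ$.

Let $x\leq z$ and $xs<x$. Choose a subword of the fixed word which is a reduced
word for $x$. All its letters after its last $s$ commute with $s$. So it is a
subword of $\omega$, and $x\leq z^\circ$.
\end{proof}

\begin{proposition}\label{prop:meet}
Let $W$ be right-angled and $x,y\in W$. Then, inside $\Delta(e)$,
\begin{displaymath}
\Delta(x)\cap\Delta(y)=\sum_{z\geq x,\ z\geq y}\Delta(z).
\end{displaymath}
\end{proposition}

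\begin{proof}
For $P\in\cP$ and $u\in W$ put $V_u(P)=\Hom(P,\Delta(u))$, a subspace of
$V_e(P)$. Call $P$ \emph{good} if $V_e(P)$ has a basis whose elements $b$ carry
labels $z(b)\in W$ such that, for every $u$, the elements with $z(b)\geq u$ form
a basis of $V_u(P)$. For good $P$ we have
$V_x(P)\cap V_y(P)=\sum_{z\geq x,y}V_z(P)$. It therefore suffices to find a
generating family of good projectives.

Transport the functors $\theta_s$ to $\cP$ via $\Psi$. The module
$P(e)=\Delta(e)$ is good, and each $P(w)$ is a summand of some
$\theta_{s_k}\cdots\theta_{s_1}P(e)$. So it is enough to prove that $\theta_sP$
is good whenever $P$ is.

Write $V_u=V_u(P)$ and $V'_u=V_u(\theta_sP)$, and let $u^-<u^+$ be the elements
of $\{u,us\}$. The dimension of $V'_u$ is the coefficient of $u$ in
$[\Psi P](e+s)$. Hence the inclusion $V'_{u^+}\subset V'_{u^-}$ is an equality.
By adjunction and Lemma~\ref{lem:ringel}, $V'_u=\Hom(\Psi P,\theta_sj_{u*})$.

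Apply the triangle in (F3) to the map $j_{u^-*}\to j_{e*}$ which corresponds to
$\Delta(u^-)\subset\Delta(e)$. The induced map $j_{u^+*}\to j_{s*}$ is nonzero,
since $C_s$ is an equivalence. So, up to scalar, it corresponds to
$\Delta(u^+)\subset\Delta(s)$. We obtain an exact sequence
\begin{displaymath}
0\to V_e\xrightarrow{\alpha}V'_e\xrightarrow{\beta}V_s\to0
\end{displaymath}
which, for every $u$, restricts to an exact sequence
\begin{equation}\label{eq:ses}
0\to V_{u^-}\to V'_u\to V_{u^+}\to0.
\end{equation}

Let $b$ be an element of the labelled basis of $V_e$, with label $z$. Give
$\alpha(b)$ the label $z^+$. If $z\geq s$, then
$b\in V_z\subset V_{z^\circ}=\beta(V'_{z^\circ})$. In this case also choose
$\tilde b\in V'_{z^\circ}$ with $\beta(\tilde b)=b$, and give it the label
$z^\circ$. By the lifting property and Lemma~\ref{lem:max},
\begin{displaymath}
z^+\geq u\iff z\geq u^-,\qquad z^\circ\geq u\iff z\geq u^+.
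\end{displaymath}
Thus the new vectors with label $\geq u$ consist of the image of a basis of
$V_{u^-}$ and of lifts to $V'_u$ of a basis of $V_{u^+}$. By \eqref{eq:ses} they
form a basis of $V'_u$. So $\theta_sP$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $d=tsrt$. If $z\geq tst$ and $z\geq trt$, then any reduced word for $z$
contains both $s$ and $r$ between its first and last $t$. Hence $z\geq d$. Apply
Proposition~\ref{prop:meet} to the rank three subalgebra attached to $r,s,t$,
and then apply parabolic induction, which is exact. This gives
$\Delta(tst)\cap\Delta(trt)=\Delta(d)$. We thus have an exact sequence
\begin{displaymath}
0\to\Delta(d)\to\Delta(tst)\oplus\Delta(trt)\to\Delta(e)\to M\to0,
\end{displaymath}
which defines $M$. By Lemma~\ref{lem:ringel}, $\Ext^i(\Delta(x),T(t))=0$ for
$i>0$. So $\Ext^2(M,T(t))$ is the cokernel of
\begin{equation}\label{eq:res}
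\Hom(\Delta(tst)\oplus\Delta(trt),T(t))\to\Hom(\Delta(d),T(t)).
\end{equation}
By the same lemma, $m_x:=\dim\Hom(\Delta(x),T(t))$ equals $[j_{x*}:\IC_t]$.

The elements $x$ with $t\leq x<d$ are
\begin{displaymath}
t;\qquad ts,\ tr,\ st,\ rt;\qquad tsr,\ srt,\ tst,\ trt.
\end{displaymath}
Each is a product of distinct simple reflections or lies in a dihedral parabolic
subgroup. So $P_{y,x}=1$ for all $y\leq x$, and M\"obius inversion in (F1) gives
$m_x=1$.

Expanding $\underline H_t\underline H_s\underline H_r\underline H_t$ in the
standard basis, we find that the coefficient of $H_x$, for $x\leq d$, is
$v^{4-l(x)}$, with two exceptions: it is $v^3+v$ for $x=t$ and $v^4+v^2$ for
$x=e$. Hence this product is $\underline H_d$. In particular, $P_{t,d}(1)=2$ and
$P_{x,d}=1$ for $t<x\leq d$. Taking the coefficient of $[\IC_t]$ in the formula
for $[\IC_d]$ in (F1), we get $0=m_d-4+4-2$. So $m_d=2$.

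For $x\in\{tst,trt\}$, the line $\Hom(\Delta(x),T(t))$ is spanned by the
inclusion $\Delta(x)\subset\Delta(t)\subset T(t)$. These two inclusions have the
same restriction to $\Delta(d)$. Thus \eqref{eq:res} has rank one, while its
target has dimension two. Therefore $\Ext^2(M,T(t))\neq0$, and
$\pd T(t)=\id T(t)\geq2$.
\end{proof}

Lemma~\ref{lem:lower} and Theorem~\ref{thm:C} give only lower bounds, which
leaves the following question open.

\begin{problem}
Compute $\pd T(w)$ for $\mathfrak g$ of indefinite type. Is it always finite?
\end{problem}

\begin{thebibliography}{KMM3}

\bibitem[BBM]{BBM} A.~Beilinson, R.~Bezrukavnikov, I.~Mirkovi\'c, Tilting
exercises. Mosc. Math. J. {\bf 4} (2004), 547--557.

\bibitem[Be]{Be} R.~Bezrukavnikov, On two geometric realizations of an affine
Hecke algebra. Publ. Math. IH\'ES {\bf 123} (2016), 1--67.

\bibitem[BL]{BL} R.~Bezrukavnikov, Q.~Lin, Highest weight modules at the
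critical level and noncommutative Springer resolution. arXiv:1108.1906.

\bibitem[BM]{BM} R.~Bezrukavnikov, I.~Mirkovi\'c, Representations of semisimple
Lie algebras in prime characteristic and the noncommutative Springer resolution.
Ann. of Math. {\bf 178} (2013), 835--919.

\bibitem[BY]{BY} R.~Bezrukavnikov, Z.~Yun, On Koszul duality for Kac--Moody
groups. Represent. Theory {\bf 17} (2013), 1--98.

\bibitem[BjBr]{BjBr} A.~Bj\"orner, F.~Brenti, Combinatorics of Coxeter groups.
Graduate Texts in Mathematics {\bf 231}, Springer, 2005.

\bibitem[BS]{BS} J.~Brundan, C.~Stroppel, Semi-infinite highest weight
categories. Mem. Amer. Math. Soc. {\bf 293} (2024).

\bibitem[CM]{CM} K.~Coulembier, V.~Mazorchuk, Some homological properties of
category $\cO$, IV. arXiv:1509.04391.

\bibitem[Fi1]{Fi1} P.~Fiebig, The combinatorics of category $\cO$ over
symmetrizable Kac--Moody algebras. Transform. Groups {\bf 11} (2006), 29--49.

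\bibitem[Fi2]{Fi2} P.~Fiebig, The combinatorics of Coxeter categories.
Trans. Amer. Math. Soc. {\bf 360} (2008), 4211--4233.

\bibitem[KMM1]{KMM1} H.~Ko, V.~Mazorchuk, R.~Mrden, Some homological properties
of category $\cO$, V. arXiv:2007.00342.

\bibitem[KMM2]{KMM2} H.~Ko, V.~Mazorchuk, R.~Mrden, Some homological properties
of category $\cO$, VI. arXiv:2101.05550.

\bibitem[KMM3]{KMM3} H.~Ko, V.~Mazorchuk, R.~Mrden, Join operation for the
Bruhat order and Verma modules. arXiv:2109.01067.

\bibitem[Lu1]{Lu1} G.~Lusztig, Cells in affine Weyl groups.
Adv. Stud. Pure Math. {\bf 6} (1985), 255--287.

\bibitem[Lu2]{Lu2} G.~Lusztig, Cells in affine Weyl groups, II.
J. Algebra {\bf 109} (1987), 536--548.

\bibitem[Lu3]{Lu3} G.~Lusztig, Cells in affine Weyl groups, IV.
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 36} (1989), 297--328.

\bibitem[Ma1]{Ma1} V.~Mazorchuk, Some homological properties of the category
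$\cO$. Pacific J. Math. {\bf 232} (2007), 313--341.

\bibitem[Ma2]{Ma2} V.~Mazorchuk, Some homological properties of the category
$\cO$, II. Represent. Theory {\bf 14} (2010), 249--263.

\bibitem[Sh]{Sh} J.-Y.~Shi, A two-sided cell in an affine Weyl group.
J. London Math. Soc. {\bf 36} (1987), 407--420.

\bibitem[So]{So} W.~Soergel, Character formulas for tilting modules over
Kac--Moody algebras. Represent. Theory {\bf 2} (1998), 432--448.

\bibitem[Yun]{Yun} Z.~Yun, Weights of mixed tilting sheaves and geometric Ringel
duality. Selecta Math. {\bf 14} (2009), 299--320.

\end{thebibliography}

\end{document}
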